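\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\card}{card}

\begin{document}
\title[Quantization on Lalley-Gatzouras carpets]
{A short proof of the convergence order of the quantization error on Lalley-Gatzouras carpets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a self-affine measure on a Lalley-Gatzouras carpet and let $r>0$. A theorem of S. Zhu states that the lower and upper quantization coefficients of $\mu$ of order $r$, taken in the quantization dimension, are positive and finite. We give a short, self-contained proof. An explicit product of two Bernoulli measures counts the approximate squares of a given energy. The upper bound for the error follows by placing a point in each of these squares, and the lower bound follows from the pigeonhole principle.
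\end{abstract}

\maketitle

\section{Introduction}
Quantization theory asks how well a probability measure can be represented by finitely many points; the standard reference is \cite{GL:00}. This note is about the rate of approximation for a class of planar self-affine measures.

\subsection{Quantization error and quantization coefficients}
Fix $r\in(0,\infty)$. For a compactly supported Borel probability measure $\nu$ on $\mathbb{R}^2$, the $n$th quantization error $e_{n,r}(\nu)$ is given by
\[
e_{n,r}^r(\nu):=\inf\Big\{\int d(z,\alpha)^r\,d\nu(z):\ \alpha\subset\mathbb{R}^2,\ 1\le\card(\alpha)\le n\Big\},
\]
where $d$ is the Euclidean distance. The lower and upper quantization coefficients in dimension $s>0$ are
\[
\underline{Q}_r^s(\nu):=\liminf_{n\to\infty}n^{\frac rs}e_{n,r}^r(\nu),\qquad
\overline{Q}_r^s(\nu):=\limsup_{n\to\infty}n^{\frac rs}e_{n,r}^r(\nu).
\]
If both are positive and finite, then $e_{n,r}(\nu)$ has the exact order $n^{-1/s}$. In particular, the quantization dimension $\lim_{n}\log n/(-\log e_{n,r}(\nu))$ then equals $s$.

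\subsection{Earlier results}
Graf and Luschgy \cite{GL:02} found the exact order for self-similar measures under the open set condition. For Bedford-McMullen carpets, the quantization dimension is due to Kesseb\"ohmer and Zhu \cite{KZ:15}, and the exact order in full generality to Zhu \cite{Zhu:18}. For general measures, quantization dimensions can be obtained from the $L^q$-spectrum \cite{KNZ:22} or from counts of balls \cite{K:26}, and the $L^q$-spectrum of the measures considered here was computed by Feng and Wang \cite{Feng:05}. These general formulas identify the exponent, but do not bound the coefficients. The exact order on Lalley-Gatzouras carpets was established by Zhu \cite{Zhu:LG}, whose proof is the only one known to us.

\subsection{Lalley-Gatzouras carpets}
Let $m,n_1,\ldots,n_m$ be positive integers. Put $G_y:=\{1,\ldots,m\}$ and $G:=\{(i,j):1\le i\le n_j,\ j\in G_y\}$. For $(i,j)\in G$, let
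\[
f_{ij}(x,y):=(g_{ij}(x),h_j(y)),\qquad g_{ij}(x):=a_{ij}x+c_{ij},\quad h_j(y):=b_jy+d_j.
\]
We work under the Lalley-Gatzouras conditions (cf. \cite{LG:92,Zhu:LG}):
\begin{enumerate}
\item[(A1)] $0<a_{ij}<b_j<1$ for all $(i,j)\in G$;
\item[(A2)] the intervals $h_j((0,1))$, $j\in G_y$, are disjoint subsets of $(0,1)$, numbered in increasing order;
\item[(A3)] for each $j$, the same holds for the intervals $g_{ij}((0,1))$, $1\le i\le n_j$.
\end{enumerate}
Given a positive probability vector $(p_{ij})_{(i,j)\in G}$, the self-affine measure $\mu$ is the unique Borel probability measure with $\mu=\sum_{(i,j)\in G}p_{ij}\,\mu\circ f_{ij}^{-1}$. Its support is a Lalley-Gatzouras carpet. We assume $\card(G)\ge2$, since otherwise $\mu$ is a point mass.

The only outside result that we use is the usual description of $\mu$ from \cite{Hut:81}. Let $P$ be the Bernoulli measure on $G^{\mathbb{N}}$ with weights $p_{ij}$. For $u=u_1u_2\cdots\in G^{\mathbb{N}}$, let $\pi(u)$ be the single point of $\bigcap_{l\ge1}f_{u_1}\circ\cdots\circ f_{u_l}([0,1]^2)$. Then $\mu=P\circ\pi^{-1}$.

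\subsection{Notation}
Let $q_j:=\sum_{i=1}^{n_j}p_{ij}$. We write $\underline a,\underline b,\underline p$ for the minima of the numbers $a_{ij},b_j,p_{ij}$, and $\overline a,\overline b$ for the maxima of $a_{ij},b_j$.

The sets of finite words over $G$ and $G_y$, including the empty word $\theta$, are denoted by $G^*$ and $G_y^*$. A word $\tau$ has length $|\tau|$, and $\tau^-$ is $\tau$ without its last letter. We write $\tau\preceq v$ if $\tau$ is a prefix of $v$, and $v|_l$ for the prefix of length $l$. Two words are \emph{comparable} if one is a prefix of the other. The cylinder $[\tau]$ consists of the infinite words with prefix $\tau$. For a finite or infinite word $\omega$ over $G$, the word $\omega_y$ over $G_y$ is obtained by replacing each letter $(i,j)$ with $j$. The symbols $a_\omega,p_\omega,b_\tau,q_\tau$ denote products along a word, and $f_\omega,g_\omega,h_\tau$ denote compositions, with the first letter outermost. We abbreviate $b_\omega:=b_{\omega_y}$.

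With any pair $\sigma=(\omega,\tau)\in G^*\times G_y^*$ we associate
\begin{gather*}
\varphi_\sigma(x,y):=(g_\omega(x),h_{\omega_y\tau}(y)),\qquad F_\sigma:=\varphi_\sigma([0,1]^2),\\
A_\sigma:=\{u\in G^{\mathbb{N}}:\omega\preceq u,\ \omega_y\tau\preceq u_y\},\qquad
[\sigma]:=[\omega]\times[\tau]\subset G^{\mathbb{N}}\times G_y^{\mathbb{N}}.
\end{gather*}
Directly from the definitions,
\begin{equation}\label{mass}
\pi(A_\sigma)\subset F_\sigma,\qquad \mu(F_\sigma)\ge P(A_\sigma)=p_\omega q_\tau.
\end{equation}
As in \cite{Zhu:LG}, the \emph{approximate squares of order} $l\geq1$ are the rectangles $F_\sigma$ indexed by the finite set
\[
\Psi_l:=\{(\omega,\tau)\in G^l\times G_y^*:\ \tau\ne\theta,\ b_\omega b_{\tau^-}\ge a_\omega>b_\omega b_\tau\}.
\]
Let $\Psi^*:=\bigcup_{l\ge1}\Psi_l$. For $\sigma=(\omega,\tau)\in\Psi^*$, the width $a_\omega$ and the height $b_\omega b_\tau$ of $F_\sigma$ satisfy
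\begin{equation}\label{square}
\underline b\,a_\omega\le b_\omega b_\tau<a_\omega,
\end{equation}
and the \emph{energy} of $\sigma$ is $\mathcal{E}_r(\sigma):=p_\omega q_\tau a_\omega^r$.

\subsection{Statement of the main result}
We give a new proof of the following theorem.

\begin{theorem}[Zhu \cite{Zhu:LG}]\label{mthm}
Let $\mu$ be as above and $r>0$. There is exactly one $s_r>0$ such that
\begin{equation}\label{sr}
\lim_{l\to\infty}\frac1l\log\sum_{\sigma\in\Psi_l}\mathcal{E}_r(\sigma)^{\frac{s_r}{s_r+r}}=0,
\end{equation}
and for this number, $0<\underline{Q}_r^{s_r}(\mu)\le\overline{Q}_r^{s_r}(\mu)<\infty$.
\end{theorem}

The proof in \cite{Zhu:LG} has three substantial parts. We avoid each of them.
\begin{enumerate}
\item[(i)] There, letters are inserted into all words of a stopping family, and a case analysis shows that the resulting squares are well separated. Here we simply keep those squares $(\omega,\tau)$ for which $\tau$ begins with a prescribed word of length at most two. They have a definite share of their mass away from their boundary, and that is enough for a pigeonhole argument.
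\item[(ii)] There, an auxiliary measure is obtained from quasi-multiplicativity estimates and Prohorov's theorem. Here it is a product of two Bernoulli measures, and the required property is the identity (\ref{key}).
\item[(iii)] There, stopping families in two different coding spaces have to be compared. Here one family serves both spaces, namely the family of all squares whose energy lies in a given interval.
\end{enumerate}

\begin{remark}
Several ingredients come from earlier work. Auxiliary Bernoulli measures and the use of a compact piece inside the open set go back to \cite{GL:02}. The space $G^{\mathbb{N}}\times G_y^{\mathbb{N}}$, with a product measure and a bounded overlap argument, was used in \cite{Zhu:18} for Bedford-McMullen carpets. Estimates like Lemma \ref{step}, and the family (\ref{window}) in an auxiliary role, occur in \cite{Zhu:LG}. Our weights are the summands in the formula of Feng and Wang \cite[Theorem 2]{Feng:05}. The computation behind (\ref{key}) appears, in summed form, in \cite[Section 4.2]{Zhu:LG}, where it serves to identify the $L^q$-spectrum; our observation is that, term by term, it already provides the auxiliary measure. Two-letter words are used to move away from the boundary in \cite{KZ:15,Zhu:LG}. Bounding the error by means of cells that contain no quantizing point is a standard device (cf. \cite{KNZ:22}).
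\end{remark}

In Section 2 we reduce the estimation of $e_{n,r}(\mu)$ to counting approximate squares. In Section 3 we count them with the auxiliary measure. Section 4 combines the two steps.

\section{Estimates for the quantization error}

\subsection{Approximate squares of similar energy}
Let $\omega\in G^l$, $l\ge1$, and $v\in G_y^{\mathbb{N}}$. Since $a_\omega<b_\omega$, exactly one prefix $\tau$ of $v$ satisfies $(\omega,\tau)\in\Psi_l$, namely the shortest one with $b_\tau<a_\omega/b_\omega$. We denote this pair by $\langle\omega,v\rangle$. Fix $L\in\mathbb{N}$, then $\eta$, and then $M\in\mathbb{N}$, such that
\[
\overline b^{\,L}\le\underline a,\qquad \eta=\underline p^{\,L+1}\underline a^{\,r},\qquad \overline a^{\,rM}\le\eta.
\]

\begin{lemma}\label{step}
Let $\omega'$ be $\omega$ followed by a letter $(i,j)$, and let $\sigma'=\langle\omega',v\rangle$. If $\sigma=\langle\omega,v\rangle$ or $\sigma=\langle\omega,jv\rangle$, then
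\[
\eta\le\mathcal{E}_r(\sigma')/\mathcal{E}_r(\sigma)\le\overline a^{\,r}.
\]
\end{lemma}
\begin{proof}
Write $\sigma=(\omega,\tau)$, $\sigma'=(\omega',\tau')$ and $x=a_\omega/b_\omega$. In the first case, $\tau$ and $\tau'$ are the shortest prefixes of $v$ whose $b$-products are less than $x$ and $xa_{ij}/b_j$, respectively. In the second case, $\tau$ and $j\tau'$ are the shortest prefixes of $jv$ whose $b$-products are less than $x$ and $xa_{ij}$, respectively. Both $a_{ij}/b_j$ and $a_{ij}$ belong to $[\overline b^{\,L},1)$. Hence $\tau'=\tau\rho$ in the first case and $j\tau'=\tau\rho$ in the second, for some word $\rho$ with $0\le|\rho|\le L$. Accordingly, the ratio of the energies is
\[
p_{ij}\,q_\rho\,a_{ij}^r\qquad\text{or}\qquad (p_{ij}/q_j)\,q_\rho\,a_{ij}^r.
\]
The lemma follows, since $\underline p\le p_{ij}\le p_{ij}/q_j\le1$ and $\underline p^{\,L}\le q_\rho\le1$.
\end{proof}

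If $(\omega,\tau)\in\Psi_l$ and $|\tau|=1$, then $\underline b<a_\omega/b_\omega\le(\max_{(i,j)}a_{ij}/b_j)^l$, which bounds $l$. Thus only finitely many $(\omega,\tau)\in\Psi^*$ have $|\omega|=1$ or $|\tau|=1$. Let $\epsilon_0>0$ be the least of their energies. From now on, $0<\epsilon\le\epsilon_0$, and
\begin{equation}\label{window}
\mathcal{S}_\epsilon:=\{\sigma\in\Psi^*:\ \eta\epsilon\le\mathcal{E}_r(\sigma)<\epsilon\}.
\end{equation}
This set is finite, because $\mathcal{E}_r\le\overline a^{\,rl}$ on $\Psi_l$. Each $(\omega,\tau)\in\mathcal{S}_\epsilon$ has $|\tau|\ge2$.

\begin{lemma}\label{cover}
(1) Every $u\in G^{\mathbb{N}}$ lies in $A_\sigma$ for at least one and at most $M$ elements $\sigma\in\mathcal{S}_\epsilon$.
(2) Every $(u,v)\in G^{\mathbb{N}}\times G_y^{\mathbb{N}}$ lies in $[\sigma]$ for at least one and at most $M$ elements $\sigma\in\mathcal{S}_\epsilon$.
\end{lemma}
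\begin{proof}
Write $u_y=j_1j_2\cdots$. For each $l\ge1$, there is exactly one $\sigma_l\in\Psi_l$ whose set contains the given point: $\sigma_l=\langle u|_l,j_{l+1}j_{l+2}\cdots\rangle$ in (1), and $\sigma_l=\langle u|_l,v\rangle$ in (2). In both cases $\mathcal{E}_r(\sigma_1)\ge\epsilon$, and by Lemma \ref{step} the ratios $\mathcal{E}_r(\sigma_{l+1})/\mathcal{E}_r(\sigma_l)$ lie in $[\eta,\overline a^{\,r}]$. Let $k$ be the first index with $\mathcal{E}_r(\sigma_k)<\epsilon$. Then $\sigma_k\in\mathcal{S}_\epsilon$, while $\mathcal{E}_r(\sigma_l)<\overline a^{\,rM}\epsilon\le\eta\epsilon$ for all $l\ge k+M$.
\end{proof}

\subsection{Upper and lower estimates}
We choose open intervals $I,J$ and words $\kappa\in G^*$, $\lambda\in G_y^*$ as follows.
\begin{itemize}
\item If $n_{j_0}\ge2$ for some $j_0$, let $I:=(0,1)$ and let $\kappa$ be the two-letter word $(1,j_0)(2,j_0)$. Otherwise, let $I:=\mathbb{R}$ and $\kappa:=\theta$.
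\item If $m\ge2$, let $J:=(0,1)$ and let $\lambda$ be the two-letter word $1\,2$. Otherwise, let $J:=\mathbb{R}$ and $\lambda:=\theta$.
\end{itemize}
Put $U:=I\times J$ and $K:=g_\kappa([0,1])\times h_\lambda([0,1])$. In all cases, by (A2) and (A3), the sets $h_j(J)$ are disjoint subsets of $J$, and the sets $f_{ij}(U)$ are disjoint subsets of $U$. Also $K\subset U$: if $m\ge2$, then $h_1(h_2([0,1]))\subset h_1((0,1])\subset(0,1)$, and the first coordinate is treated in the same way. As $K$ is compact, there is $\delta>0$ such that $|z-z'|\ge\delta$ whenever $z\in K$ and $z'\notin U$. Define
\[
U_\sigma:=\varphi_\sigma(U),\qquad
\mathcal{T}_\epsilon:=\{(\omega,\tau)\in\mathcal{S}_\epsilon:\ \kappa_y\preceq\tau\},\qquad
c:=\eta\,p_\kappa q_\lambda(\delta\underline b)^r.
\]

\begin{lemma}\label{open}
(1) Every $z\in\mathbb{R}^2$ lies in $U_\sigma$ for at most $M$ elements $\sigma\in\mathcal{S}_\epsilon$.
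(2) If $\sigma\in\mathcal{T}_\epsilon$ and a non-empty set $\alpha\subset\mathbb{R}^2$ does not meet $U_\sigma$, then
\[
\int_{U_\sigma}d(z,\alpha)^r\,d\mu(z)\ge c\epsilon.
\]
\end{lemma}
\begin{proof}
(1) Consider the pairs $\sigma=(\omega,\tau)\in\mathcal{S}_\epsilon$ with $z=(x,y)\in U_\sigma$, assuming that there are any. Each of them satisfies $z\in f_\omega(U)$ and $y\in h_{\omega_y\tau}(J)$. By the disjointness noted above, their words $\omega$ are pairwise comparable, and so are their words $\omega_y\tau$. Let $\zeta$ be the longest of the former and $\xi$ the longest of the latter. Then $\zeta_y\preceq\xi$, so some $u\in G^{\mathbb{N}}$ satisfies $\zeta\preceq u$ and $\xi\preceq u_y$. This $u$ belongs to $A_\sigma$ for all the pairs considered. By Lemma \ref{cover} (1), there are at most $M$ of them.

(2) Write $\sigma=(\omega,\tau)$ with $\tau=\kappa_y\rho$. The subset $\varphi_\sigma(K)$ of $U_\sigma$ equals $F_{(\omega\kappa,\rho\lambda)}$. By (\ref{mass}),
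\[
\mu(\varphi_\sigma(K))\ge p_\omega p_\kappa q_\rho q_\lambda\ge p_\kappa q_\lambda\,p_\omega q_\tau.
\]
By (\ref{square}), the bijection $\varphi_\sigma$ of $\mathbb{R}^2$ multiplies distances by at least $\underline b\,a_\omega$. Hence $d(z,\alpha)\ge\delta\underline b\,a_\omega$ for $z\in\varphi_\sigma(K)$. The integral is therefore at least $p_\kappa q_\lambda(\delta\underline b)^r\mathcal{E}_r(\sigma)\ge c\epsilon$.
\end{proof}

\begin{proposition}\label{error}
Let $n\in\mathbb{N}$ and $0<\epsilon\le\epsilon_0$.
\begin{enumerate}
\item[(1)] If $\card(\mathcal{S}_\epsilon)\le n$, then $e_{n,r}^r(\mu)\le n\epsilon$.
\item[(2)] If $\card(\mathcal{T}_\epsilon)\ge(M+1)n$, then $e_{n,r}^r(\mu)\ge cM^{-1}n\epsilon$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $\alpha$ consist of the centers of the rectangles $F_\sigma$, $\sigma\in\mathcal{S}_\epsilon$. For $\sigma=(\omega,\tau)\in\mathcal{S}_\epsilon$ and $u\in A_\sigma$, (\ref{mass}) and (\ref{square}) give $d(\pi(u),\alpha)\le a_\omega$. These sets $A_\sigma$ cover $G^{\mathbb{N}}$ by Lemma \ref{cover} (1), so
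\[
e_{n,r}^r(\mu)\le\int d(\pi(u),\alpha)^r\,dP(u)\le\sum_{\sigma\in\mathcal{S}_\epsilon}\mathcal{E}_r(\sigma)\le n\epsilon.
\]

(2) Let $1\le\card(\alpha)\le n$. By Lemma \ref{open} (1), $\alpha$ meets $U_\sigma$ for at most $Mn$ elements $\sigma\in\mathcal{T}_\epsilon$. It therefore misses $U_\sigma$ for at least $n$ of them. The two parts of Lemma \ref{open} now give
\[
M\int d(z,\alpha)^r\,d\mu(z)\ge\sum_{\sigma\in\mathcal{T}_\epsilon}\int_{U_\sigma}d(z,\alpha)^r\,d\mu(z)\ge nc\epsilon.\qedhere
\]
\end{proof}

\section{Auxiliary weights and the auxiliary measure}

\subsection{Auxiliary weights}
For $t\in[0,1]$, let $\beta(t)$ be the unique real solution of $\sum_{j\in G_y}q_j^tb_j^{\beta(t)}=1$. The function $\beta$ is continuous and non-increasing, and $\beta(1)=0$; in particular $\beta\ge0$. Set
\[
\widetilde q_j:=q_j^tb_j^{\beta(t)},\qquad
\widetilde p_{ij}:=(p_{ij}a_{ij}^r)^t\Big(\frac{b_j}{a_{ij}}\Big)^{\beta(t)},\qquad
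Z(t):=\sum_{(i,j)\in G}\widetilde p_{ij}.
\]
Let $\sigma=(\omega,\tau)\in\Psi^*$. Multiplying these weights along $\omega$ and $\tau$, we get
\begin{equation}\label{key}
\widetilde p_\omega\widetilde q_\tau=\mathcal{E}_r(\sigma)^t\Big(\frac{b_\omega b_\tau}{a_\omega}\Big)^{\beta(t)}.
\end{equation}
The fraction is the ratio of the sides of $F_\sigma$. Thus (\ref{square}) yields
\begin{equation}\label{compare}
\underline b^{\,\beta(t)}\mathcal{E}_r(\sigma)^t\le\widetilde p_\omega\widetilde q_\tau\le\mathcal{E}_r(\sigma)^t.
\end{equation}

\begin{lemma}\label{pressure}
For $t\in[0,1]$, we have $\lim_{l\to\infty}\frac1l\log\sum_{\sigma\in\Psi_l}\mathcal{E}_r(\sigma)^t=\log Z(t)$. There is exactly one $t_r\in(0,1)$ with $Z(t_r)=1$.
\end{lemma}
\begin{proof}
For fixed $\omega\in G^l$, the cylinders $[\tau]$ with $(\omega,\tau)\in\Psi_l$ partition $G_y^{\mathbb{N}}$. Since $(\widetilde q_j)$ is a probability vector, the corresponding numbers $\widetilde q_\tau$ add up to $1$. Hence $\sum_{(\omega,\tau)\in\Psi_l}\widetilde p_\omega\widetilde q_\tau=Z(t)^l$, and (\ref{compare}) gives the limit.

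As $p_{ij}a_{ij}^r<1<b_j/a_{ij}$, the continuous function $Z$ is strictly decreasing. Finally, $Z(0)\ge\card(G)>1$ and $Z(1)=\sum_{(i,j)\in G}p_{ij}a_{ij}^r<1$.
\end{proof}

\subsection{The auxiliary measure}
Take $t=t_r$. Then both $(\widetilde p_{ij})$ and $(\widetilde q_j)$ are probability vectors. Let $W$ be the product of the corresponding Bernoulli measures on $G^{\mathbb{N}}\times G_y^{\mathbb{N}}$, so that $W([\sigma])=\widetilde p_\omega\widetilde q_\tau$ for $\sigma=(\omega,\tau)$.

\begin{proposition}\label{count}
There are constants $C_1,C_2\in(0,\infty)$ such that, for all $0<\epsilon\le\epsilon_0$,
\[
C_1\epsilon^{-t_r}\le\card(\mathcal{T}_\epsilon)\le\card(\mathcal{S}_\epsilon)\le C_2\epsilon^{-t_r}.
\]
\end{proposition}
\begin{proof}
By (\ref{compare}) and Lemma \ref{cover} (2),
\[
\underline b^{\,\beta(t_r)}(\eta\epsilon)^{t_r}\card(\mathcal{S}_\epsilon)\le\sum_{\sigma\in\mathcal{S}_\epsilon}W([\sigma])\le M.
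\]
This is the upper bound. By the same lemma, every $(u,v)\in G^{\mathbb{N}}\times[\kappa_y]$ lies in $[\sigma]$ for some $\sigma=(\omega,\tau)\in\mathcal{S}_\epsilon$. Both $\tau$ and $\kappa_y$ are prefixes of $v$, and $|\tau|\ge2\ge|\kappa_y|$, so $\sigma\in\mathcal{T}_\epsilon$. Using (\ref{compare}) again, we obtain the lower bound:
\[
0<\widetilde q_{\kappa_y}=W(G^{\mathbb{N}}\times[\kappa_y])\le\sum_{\sigma\in\mathcal{T}_\epsilon}W([\sigma])\le\epsilon^{t_r}\card(\mathcal{T}_\epsilon).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{mthm}}
By Lemma \ref{pressure}, the only positive solution of (\ref{sr}) is $s_r=rt_r/(1-t_r)$. It satisfies $1-1/t_r=-r/s_r$. For all large $n$, the numbers
\[
\epsilon_1:=\Big(\frac{C_1}{(M+1)n}\Big)^{1/t_r},\qquad \epsilon_2:=\Big(\frac{C_2}{n}\Big)^{1/t_r}
\]
are at most $\epsilon_0$. Proposition \ref{count} then gives $\card(\mathcal{T}_{\epsilon_1})\ge(M+1)n$ and $\card(\mathcal{S}_{\epsilon_2})\le n$. By Proposition \ref{error}, we have $cM^{-1}n\epsilon_1\le e_{n,r}^r(\mu)\le n\epsilon_2$, that is,
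\[
\frac cM\Big(\frac{C_1}{M+1}\Big)^{1/t_r}\le n^{\frac r{s_r}}e_{n,r}^r(\mu)\le C_2^{1/t_r}.
\]
Hence $0<\underline{Q}_r^{s_r}(\mu)\le\overline{Q}_r^{s_r}(\mu)<\infty$.\qed

\end{document}
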